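\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\tf}{\tilde f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Two populations under hard congestion]{Two populations with independent drifts under hard congestion in one dimension}
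\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two populations which move on an interval or a circle with different desired velocities, and which share a pressure that keeps their total density below a threshold. We prove that this system has a global weak solution for all admissible initial densities and all bounded $BV$ drifts, nonlocal interactions included. Neither segregation of the data nor an ordering of the drifts is assumed. The solutions are limits of viscous approximations whose pressure gradients converge strongly, although the total density need not be compact. On the circle, for smooth drifts, we also justify the Hele-Shaw limit of the vanishing viscosity solutions of the corresponding porous medium system. The proofs rest on a family of entropies which remains valid across the boundary of the congested region.
\end{abstract}

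\maketitle

2020 Mathematics Subject Classification: 35K65; 35R35; 35L65; 35D30; 35Q92.

\tableofcontents

\section{Introduction}

The subject of this paper is the following system for two densities $\rho_1,\rho_2\ge0$ and a pressure $p$:
\begin{equation}\label{eq:main}
\begin{cases}
\pt\rho_i+\px\big(\rho_i(u_i-\px p)\big)=0, & \text{in } Q:=(0,T)\times\Om,\\
\rho_i(u_i-\px p)=0, & \text{on } (0,T)\times\partial\Om,\\
\rho_i(0,\cdot)=\rho_{i,0}, & \text{in } \Om,
\end{cases}
\qquad i=1,2,
\end{equation}
coupled through the {\it hard congestion} constraint
\begin{equation}\label{eq:hard}
\rho:=\rho_1+\rho_2\le1,\qquad p\ge0,\qquad p(1-\rho)=0.
\end{equation}
Here $T>0$ is arbitrary, $\Om$ is a bounded open interval or the circle $\T=\R/\mathbb Z$, and $u_i$ is the desired velocity of the $i$-th population. In the {\it free region} $\{\rho<1\}$ the populations pass through each other. In the {\it congested region} $\{\rho=1\}$ the pressure corrects both velocities by the same amount. We want to construct solutions for arbitrary data, and to show that the natural approximations of the problem converge to them.

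\medskip

For one population, \eqref{eq:main}-\eqref{eq:hard} is the crowd motion model of Maury, Roudneff-Chupin and Santambrogio \cite{MRS,MRSV}. Two populations are needed as soon as the agents have different goals, as for pedestrians walking in opposite directions in a corridor. The same mechanism appears in the model of cell migration in \cite{DMMR}, where an active species moves through a passive one in a saturated medium.

Kim and M\'esz\'aros \cite{KM} studied \eqref{eq:main}, both with \eqref{eq:hard} and with a power law for the pressure. They obtained weak solutions in one dimension when the data are segregated and the drifts are ordered so that the populations never mix. In general their scheme only gives a weaker form of the system, because it does not identify the limits of the products $\rho_i\px p$. Laborde \cite{Lab} proved existence under \eqref{eq:hard} when each population also has a linear diffusion.

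For strictly increasing pressure laws the difficulty has recently been overcome. The logarithmic and fast diffusion cases were treated in \cite{MP1,ES,MP2}, and segregated solutions were built in \cite{SS}. Skrzeczkowski \cite{Skr} then proved existence in one dimension for all finite exponents and general data. Parker \cite{Par} gave another proof through an Ole\u{\i}nik estimate, and Makida and Murakawa \cite{MM} obtained existence in every dimension. These three works use that the pressure is a strictly increasing function of $\rho$, which makes the total density compact. This fails for \eqref{eq:hard}, where the pressure vanishes identically below the threshold. As far as we know, existence for \eqref{eq:main}-\eqref{eq:hard} with general mixed data has remained open in one dimension, even for constant drifts. Hele-Shaw limits for two species have been obtained when the species have a common velocity, see for instance \cite{BPPS}.

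\medskip

The new obstruction is that $\rho_1$ and $\rho_2$ can oscillate independently in the free region. If two crests meet, they form a small jam, in which $p$ is small but $\px p$ is not. Many such jams could slow down both populations in a region where the limit pressure is zero. This does happen along sequences of weak solutions (Subsection \ref{sec:blocks}). We show that it does not happen along viscous approximations.

\medskip

Let us state our hypotheses. We write $\Delta:=\{(s_1,s_2)\in[0,1]^2:\ s_1+s_2\le1\}$, and $|\px g|(\Om)$ for the total variation of a function $g$ on $\Om$.

\begin{assumption}\label{as:data}
The datum $(\rho_{1,0},\rho_{2,0}):\Om\to\Delta$ is measurable, and
\begin{equation}\label{eq:drift}
u_i(t,x)=b_i(t,x)+\sum_{j=1}^2\int_\Om K_{ij}(x,y)\rho_j(t,y)\dd y,
\end{equation}
where $b_i$ and $K_{ij}$ are bounded Borel functions with
\[
\int_0^T|\px b_i(t,\cdot)|(\Om)\dd t<+\infty,\qquad \sup_{y\in\Om}|\px K_{ij}(\cdot,y)|(\Om)<+\infty.
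\]
\end{assumption}

The drifts may thus be discontinuous, and $u_1-u_2$ may vanish or change sign anywhere. It costs nothing to replace \eqref{eq:hard} by the relation $p\in\partial S(\rho)$ for a non-smooth internal energy $S$. For a single population, the description of such flows by a density together with a pressure goes back to \cite{MRS} for the hard constraint and to \cite{KwM} for energies with a kink.

\begin{assumption}\label{as:S}
$S:[0,+\infty)\to[0,+\infty]$ is lower semicontinuous, $S=0$ on $[0,1]$, and $s\mapsto S(s)-\frac\kappa2(s-1)_+^2$ is convex for some $\kappa>0$.
\end{assumption}

We denote by $S'$ the right derivative of $S$, with $S'(s)=+\infty$ if $S=+\infty$ on $(s,+\infty)$. Hard congestion is the case $S=+\infty$ on $(1,+\infty)$. Another example is $S(s)=(s-1)_++(s-1)_+^2$, for which the pressure law jumps at the threshold.

\begin{definition}\label{def:weak}
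A weak solution of \eqref{eq:main} with energy $S$ consists of nonnegative functions $\rho_1,\rho_2\in L^\infty(Q)$ and $p\in L^2(0,T;H^1(\Om))$ such that $p\in\partial S(\rho)$ a.e. and
\[
\iint_Q\rho_i\big(\pt\vphi+(u_i-\px p)\px\vphi\big)\dd x\dd t+\int_\Om\rho_{i,0}\,\vphi(0,\cdot)\dd x=0
\]
for $i=1,2$ and all $\vphi\in C_c^\infty([0,T)\times\overline\Om)$, with $u_i$ given by \eqref{eq:drift}.
\end{definition}

Our first main result reads as follows.

\begin{theorem}\label{thm:exi}
Under Assumptions \ref{as:data} and \ref{as:S}, the system \eqref{eq:main} has a weak solution with energy $S$. In particular, \eqref{eq:main}-\eqref{eq:hard} has a weak solution.
\end{theorem}

Already for power laws, weak solutions are not unique \cite{CJSY,EP}, so it matters how they are obtained. We use the viscous scheme
\begin{equation}\label{eq:visc}
\pt\rho^n_i+\px\big(\rho^n_i(u^n_i-\px p^n)\big)=\e_n\px^2\rho_i^n,\qquad p^n=P_n(\rho^n),\qquad \rho^n_i(0,\cdot)=\rho^n_{i,0},
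\end{equation}
with zero flux on $\partial\Om$. Here $\rho^n=\rho_1^n+\rho_2^n$, and $u_i^n$ is computed from $(\rho^n_1,\rho_2^n)$ by \eqref{eq:drift}.

\begin{assumption}\label{as:P}
We have $\e_n\in(0,1]$ and $\e_n\to0$. The data $(\rho^n_{1,0},\rho^n_{2,0})$ take values in $\Delta$ and converge weakly-$\star$ to $(\rho_{1,0},\rho_{2,0})$. The functions $P_n:[0,+\infty)\to[0,+\infty)$ are nondecreasing and locally Lipschitz, with $P_n(0)=0$ and $\sup_nP_n(1)<+\infty$. Moreover,
\[
P_n'\ge\kappa\ \text{ and }\ P_n\to S'\ \text{ a.e. in }(1,+\infty),\qquad
\delta_n:=\operatorname*{ess\,sup}_{0<s<1}\,(1-s)^2P_n'(s)\to0.
\]
\end{assumption}

For hard congestion one may take $P_n(s)=n(s-1)_+$, for which $\delta_n=0$, or $P_n(s)=s^{\gamma_n}$ with $1\le\gamma_n\to+\infty$, for which $\delta_n\le4/\gamma_n$.

\begin{theorem}\label{thm:conv}
Suppose that Assumptions \ref{as:data}, \ref{as:S} and \ref{as:P} hold, together with one of the following conditions:
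\begin{itemize}
\item[(a)] $\sup_n\delta_n/\e_n<+\infty$;
\item[(b)] $\Om=\T$, $K_{ij}=0$, $b_i\in C^\infty([0,T]\times\T)$ and $P_n\in C^\infty((0,+\infty))$.
\end{itemize}
Let $(\rho_1^n,\rho_2^n)$ solve \eqref{eq:visc}. Along a subsequence, $\rho_i^n\to\rho_i$ weakly-$\star$ in $L^\infty(Q)$ and $p^n\weakly p$ in $L^2(0,T;H^1(\Om))$, where $(\rho_1,\rho_2,p)$ is a weak solution of \eqref{eq:main} with energy $S$. Furthermore:
\begin{itemize}
\item[(1)] $\px p^n\to\px p$ strongly in $L^2(Q)$;
\item[(2)] $\rho_i^n\to\rho_i$ strongly in $L^2(\{u_1\ne u_2,\ \rho\ge1\})$;
\item[(3)] at a.e. point of $\{u_1\ne u_2,\ \rho<1\}$, the Young measure of $(\rho_1^n,\rho_2^n)$ is a product measure, supported in $[0,\theta]\times[0,1-\theta]$ for some $\theta=\theta(t,x)\in[0,1]$.
\end{itemize}
\end{theorem}

Item (3) says that oscillations survive in the free region only if their crests are too low to form a jam. Every such product measure occurs (Subsection \ref{sec:osc}).

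Under (b) the viscosity may vanish arbitrarily fast compared with the stiffness. We can therefore let $\e\to0$ first, which is how weak solutions for power laws are obtained in \cite{Skr,MM}.

\begin{corollary}\label{cor:HS}
Let $\Om=\T$, $K_{ij}=0$ and $b_i\in C^\infty([0,T]\times\T)$, and fix a datum with values in $\Delta$. For $\gamma\ge1$, let $(\rho_1^\gamma,\rho_2^\gamma,p^\gamma)$ be any weak limit, along a sequence $\e\to0$, of solutions of \eqref{eq:visc} with pressure law $s^\gamma$. Then every sequence $\gamma_n\to+\infty$ has a subsequence along which these triples converge weakly to a weak solution of \eqref{eq:main}-\eqref{eq:hard}, and $\px p^{\gamma_n}$ converges strongly in $L^2(Q)$.
\end{corollary}

Let us comment on the proof. As in \cite{Skr}, we use the compensated compactness method of Murat and Tartar \cite{Mur,Tar}. The free region admits the entropies $f_1(\rho_1)+f_2(\rho_2)$. Where the pressure is active, the natural entropies are the homogeneous ones, $\rho h(\rho_1/\rho)$, used in \cite{Skr,MM}. We observe that the two classes can be glued in a $C^1$ way along $\{\rho=1\}$, and that one arbitrary function remains free after the gluing. The pressure gradient cancels in the resulting commutation relations, and these determine a two-variable distribution function of the Young measure from its marginals. In the spirit of \cite{DiP,LPS}, we examine the relations near the diagonal. If the populations could collide, small rectangles there would have negative measure.

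Section \ref{sec:scheme} contains the estimates on the scheme. The entropies are introduced in Section \ref{sec:ent}, and Section \ref{sec:red} proves Theorem \ref{thm:exi} and case (a) of Theorem \ref{thm:conv}. Case (b) needs an additional estimate, which is the object of Section \ref{sec:stiff}. Section \ref{sec:disc} gives two examples and describes the limits of the method. The appendix states the compactness results that we use.

\section{The viscous scheme, a priori estimates and properties of the pressure}\label{sec:scheme}

We write $H^1=H^1(\Om)$, and $H^{-1}$ for its dual. By a solution of \eqref{eq:visc} we mean a pair of nonnegative functions in $L^\infty(Q)\cap L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$ which satisfies the equations in $L^2(0,T;H^{-1})$. We use the notation
\[
v:=\px p,\qquad w:=u_1-u_2,\qquad M:=u_1\rho_1+u_2\rho_2,\qquad R:=\max\{\rho,1\},
\]
and we omit the index $n$ while it is fixed. Constants $C$ do not depend on $n$. For nonnegative densities of total mass at most $|\Om|$, Assumption \ref{as:data} gives a constant $U$ such that
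\begin{equation}\label{eq:U}
|u_i|\le U,\qquad \int_0^T|\px u_i(t,\cdot)|(\Om)\dd t\le U.
\end{equation}

\subsection{Existence and estimates}

\begin{lemma}\label{lem:Linf}
Let $0\le\rho\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$ solve
\[
\pt\rho=\px\big(\e\px\rho+m\,\px P(\rho)-M\big),\qquad\rho(0,\cdot)\le1,
\]
with zero flux on $\partial\Om$. Suppose that $P$ is Lipschitz with $P'\ge\kappa$ on $(1,+\infty)$, that $m$ is bounded with $\min\{\rho,1\}\le m\le\rho$, and that $|M|\le Um$. Then $\rho\le\Lambda$, where $\Lambda\ge2$ depends only on $U,\kappa,T$ and $|\Om|$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $z_k:=(\rho-k)_+$ and $A_k:=\{\rho>k\}\subset Q$. On $A_k$ we have $1\le m\le 2k+z_k^2$. Testing with $z_k$ and using the inequalities of Young and Gronwall, we get
\[
\sup_t\int_\Om z_k^2+\iint_Q|\px z_k|^2\le Ck|A_k|.
\]
In one dimension the left hand side controls $\|z_k\|^2_{L^6(Q)}$. Hence $(l-k)^6|A_l|\le Ck^3|A_k|^3$ for $l>k$. For $k_j:=\Lambda(1-2^{-j-1})$ this gives $|A_{k_{j+1}}|\le C\Lambda^{-3}64^j|A_{k_j}|^3$. If $\Lambda^3\ge8C|Q|^2$, then $|A_{k_j}|\le8^{-j}|Q|$ by induction, and so $\rho\le\Lambda$.
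\end{proof}

\begin{proposition}\label{prop:visc}
For every $n$ the system \eqref{eq:visc} has a solution.
\end{proposition}

\begin{proof}
We use a truncation and a fixed point argument (compare \cite[Lemma 3.1]{MM}). Let $\widetilde P$ be the continuous function on $\R$ which equals $P$ on $[0,\Lambda]$, vanishes on $(-\infty,0]$ and has slope $\kappa$ on $(\Lambda,+\infty)$. Put $\hat s:=\min\{s_+,\Lambda\}$ and $\pi(s):=\e s+\int_0^s\hat r\widetilde P'(r)\dd r$, so that $\pi$ is increasing and bi-Lipschitz.

Let $\mathcal K$ be the set of $z\in L^2(Q)^2$ with $z_i\ge0$ and $z_1+z_2\le\Lambda$. Given $z\in\mathcal K$, compute $u_i$ from $z$ by \eqref{eq:drift} and solve successively
\[
\pt\rho=\px\big(\px\pi(\rho)-u_1z_1-u_2z_2\big),\qquad
\pt\rho_1=\px\big(\e\px\rho_1-z_1(u_1-\px\widetilde P(\rho))\big),
\]
with zero flux and the prescribed data. The first equation is monotone in $H^{-1}$, and the second is a heat equation. Both have unique solutions, which are bounded in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$ uniformly in $z$. Define $z_1':=\min\{(\rho_1)_+,\hat\rho\}$ and $z_2':=\hat\rho-z_1'$. By the Aubin--Lions lemma, $z\mapsto z'$ has relatively compact range in $\mathcal K$. It is continuous by uniqueness, since the products above involve at most one weakly convergent factor. Schauder's theorem gives a fixed point.

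At the fixed point, set $\rho_2:=\rho-\rho_1$. Then $\pt\rho_i=\px(\e\px\rho_i-z_i(u_i-\px\widetilde P(\rho)))$ for $i=1,2$, and $z_i=0$ on $\{\rho_i<0\}$. Testing with $\min\{\rho_i,0\}$ gives $\rho_i\ge0$. Mass is conserved and $z_1+z_2=\hat\rho\le\rho$, so \eqref{eq:U} holds. Lemma \ref{lem:Linf} with $m=\hat\rho$ gives $\rho\le\Lambda$. Hence $z_i=\rho_i$, and the truncation is inactive.
\end{proof}

Let $S_n(s):=\int_0^sP_n$. Since $P_n(s)\le\min\{\delta_n/(1-s),P_n(1)\}$ for $s<1$, we have $P_n\to0$ on $[0,1)$ and $S_n(1)\to0$.

\begin{lemma}\label{lem:est}
Every solution of \eqref{eq:visc} satisfies $\rho\le\Lambda$ and
\begin{gather}
\iint_QP_n'(\rho)|\px\rho|^2+\e_n\sum_{i=1}^2\iint_{\{\rho_i>0\}}\frac{|\px\rho_i|^2}{\rho_i}\le C,\label{eq:boltz}\\
\int_\Om S_n(\rho(T))+\iint_Q\rho v^2\le|\Om|S_n(1)+\iint_QMv,\label{eq:energy}\\
\iint_Q(1-\rho)_+^2v^2\le C\delta_n,\qquad \|p\|_{L^2(0,T;H^1)}+\|R\|_{L^2(0,T;H^1)}\le C.\label{eq:H1}
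\end{gather}
The constants depend on $P_n$ only through $\kappa$ and upper bounds for $P_n(1)$ and $\delta_n$.
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{lem:Linf} with $m=\rho$. Test the $i$-th equation with $\log(\rho_i+h)$ and let $h\downarrow0$, recalling that $\px\rho_i=0$ a.e. on $\{\rho_i=0\}$. This gives
\[
\e_n\iint_{\{\rho_i>0\}}\frac{|\px\rho_i|^2}{\rho_i}\le C+\iint_Q(u_i-v)\px\rho_i.
\]
By \eqref{eq:U} and an integration by parts, $|\iint u_i\px\rho_i|\le C$. We sum over $i$ and use $v\px\rho=P_n'(\rho)|\px\rho|^2$ to get \eqref{eq:boltz}. Testing the equation for $\rho$ with $P_n(\rho)$ gives \eqref{eq:energy}. As $|M|\le U\rho$, it follows that $\iint\rho v^2\le C$.

Next, $(1-\rho)_+^2v^2\le\delta_nP_n'(\rho)|\px\rho|^2$, which proves the first bound in \eqref{eq:H1}. Since $|v|\le(1-\rho)_+|v|+\sqrt\rho|v|$, the function $v$ is bounded in $L^2(Q)$. The mean of $\rho(t,\cdot)$ is at most $1$, so $\min_xp(t,x)\le P_n(1)$, and the bound on $p$ follows. Finally, $\kappa|\px R|^2\le P_n'(\rho)|\px\rho|^2$.
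\end{proof}

\subsection{The limit pressure}

By Lemma \ref{lem:est}, $\e_n\px\rho_i^n\to0$ in $L^2(Q)$ and $\pt\rho_i^n$ is bounded in $L^2(0,T;H^{-1})$. We pass to a subsequence such that
\[
\rho_i^n\to\rho_i\ \text{ weakly-$\star$ in }L^\infty(Q)\text{ and strongly in }C([0,T];H^{-1}),\qquad p^n\weakly p\ \text{ in }L^2(0,T;H^1),
\]
and $\rho_i^nv^n\weakly V_i$ in $L^2(Q)$. Then $\rho_i^n(t)\to\rho_i(t)$ weakly-$\star$ for every $t$. So $u_i^n\to u_i$ pointwise and boundedly, with $u_i$ given by \eqref{eq:drift}. The limit satisfies
\begin{equation}\label{eq:limit}
\pt\rho_i+\px(\rho_iu_i-V_i)=0,\qquad\rho_i(0,\cdot)=\rho_{i,0},
\end{equation}
with zero flux on $\partial\Om$. Our task is to show that $V_i=\rho_iv$.

\begin{proposition}\label{prop:p}
We have $R^n\to R$ strongly in $L^2(Q)$. Moreover, $p\ge0$, $p\in\partial S(\rho)$ and $V_1+V_2=Rv=\rho v$ a.e. in $Q$.
\end{proposition}

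\begin{proof}
The strong convergence of $\rho^n$ in $H^{-1}$ shows that
\begin{equation}\label{eq:prod}
a^n\weakly a\ \text{ in }L^2(0,T;H^1)\quad\Longrightarrow\quad a^n\rho^n\weakly a\rho\ \text{ in }L^2(Q).
\end{equation}
Let $\overline R\ge\max\{\rho,1\}$ be a weak limit of $R^n$. By \eqref{eq:prod},
\[
\iint(R^n-1)^2=\iint(R^n-1)(\rho^n-1)\to\iint(\overline R-1)(\rho-1)\le\iint(\overline R-1)^2.
\]
Hence $R^n\to\overline R$ strongly and $(\overline R-1)(\overline R-\rho)=0$. Thus $\overline R=R$.

Let $s\neq1$ be such that $P_n(s)\to S'(s)$. If $S'(s)<+\infty$, we pass to the limit in $(p^n-P_n(s))(\rho^n-s)\ge0$ by \eqref{eq:prod}, and get $(p-S'(s))(\rho-s)\ge0$. If $S'(s)=+\infty$, then $|\{\rho^n>s\}|\le\|p^n\|_{L^1}/P_n(s)\to0$, so $\rho\le s$. Using a countable dense set of such $s$, we see that a.e. in $Q$ we have $S'\le p$ on $(0,\rho)$ and $S'\ge p$ on $(\rho,+\infty)$. As $S(r)=\int_0^rS'$, this means that $p\in\partial S(\rho)$.

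Clearly $p\ge0$. Therefore $p=0$, and so $v=0$, a.e. on $\{\rho<1\}$. Finally, $\rho^nv^n=R^nv^n-(1-\rho^n)_+v^n\weakly Rv=\rho v$ by \eqref{eq:H1}.
\end{proof}

\section{Entropies across the boundary of the congested region}\label{sec:ent}

For a pair $f=(f_1,f_2)\in C^\infty([0,1])^2$ put $g_i(s):=sf_i'(s)-f_i(s)$. We denote by $\cE$ the vector space of pairs such that
\begin{equation}\label{eq:glue}
g_1(s)+g_2(1-s)=0\quad\text{for all }s\in[0,1].
\end{equation}
For a solution of \eqref{eq:visc} we set $\sigma:=(\rho_1/R,\rho_2/R)\in\Delta$. With each $f\in\cE$ we associate
\[
\eta_i:=Rf_i(\sigma_i),\qquad\eta:=\eta_1+\eta_2,\qquad F:=(u_1-v)\eta_1+(u_2-v)\eta_2.
\]
The entropy $\eta$ is separable for $\rho\le1$ and homogeneous for $\rho\ge1$. The pairs $e^1:=(s,0)$ and $e^2:=(0,s)$ belong to $\cE$ and give $\eta=\rho_1$ and $\eta=\rho_2$.

We call a sequence of distributions {\it tame} in an open set $O\subset Q$ if it has the form $\mu_n+\px r_n$, where the $\mu_n$ are measures, uniformly bounded on each compact subset of $O$, and $r_n\to0$ in $L^2_{\rm loc}(O)$. The main result of this section is the following.

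\begin{proposition}\label{prop:tame}
Under condition {\rm(a)}, the sequence $\pt\eta^n+\px F^n$ is tame in $Q$ for every $f\in\cE$.
\end{proposition}

We first isolate the only term for which (a) is needed. Let $\Gamma:=g_1(\sigma_1)+g_2(\sigma_2)$. By \eqref{eq:glue},
\begin{equation}\label{eq:Gamma}
\Gamma=0\ \text{ on }\{\rho\ge1\},\qquad|\Gamma|\le C(1-\rho)_+.
\end{equation}

\begin{lemma}\label{lem:balance}
For every $f\in\cE$, the distribution $\pt\eta+\px F$ is the sum of a sequence which is tame in $Q$ and of the distribution $\vphi\mapsto-\iint v\,\px(\Gamma\vphi)$.
\end{lemma}

\begin{proof}
As functions of $(\rho_1,\rho_2)$, the $\eta_i$ are Lipschitz, with $\dd\eta_i=f_i'(\sigma_i)\dd\rho_i-g_i(\sigma_i)\dd R$. We have $\Gamma\dd R=0$ by \eqref{eq:Gamma}. So $\eta$ is of class $C^{1,1}$, with $\partial\eta/\partial\rho_i=f_i'(\sigma_i)$. For $\vphi\in C_c^\infty(Q)$ we test the $i$-th equation with $f_i'(\sigma_i)\vphi$. We use the chain rule and the identity
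\[
\rho_i\,\px\big(f_i'(\sigma_i)\vphi\big)=\eta_i\px\vphi+R\,\px\big(g_i(\sigma_i)\vphi\big).
\]
Since $R\,\px(\Gamma\vphi)=\px(\Gamma\vphi)$ a.e., the result is
\[
-\iint(\eta\pt\vphi+F\px\vphi)=\sum_i\iint u_iR\,\px\big(g_i(\sigma_i)\vphi\big)-\e\sum_i\iint\px\rho_i\,\px\big(f_i'(\sigma_i)\vphi\big)-\iint v\,\px(\Gamma\vphi).
\]
In the first sum we write $R\,\px(g_i\vphi)=\px(Rg_i\vphi)-g_i\vphi\,\px R$. By \eqref{eq:U} and \eqref{eq:H1}, this sum is bounded by $C\|\vphi\|_{L^\infty}$. In the second sum, \eqref{eq:boltz} shows that $\e f_i'(\sigma_i)\px\rho_i\to0$ in $L^2(Q)$ and that $\e\px\rho_i\,\px f_i'(\sigma_i)$ is bounded in $L^1(Q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tame}]
By \eqref{eq:Gamma} and \eqref{eq:H1}, $v\Gamma\to0$ in $L^2(Q)$. It remains to bound $v\px\Gamma$ in $L^1(Q)$. We have $\px\Gamma=0$ a.e. on $\{\rho\ge1\}$. On $\{\rho<1\}$,
\[
\px\Gamma=\big(g_1'(\rho_1)-g_2'(\rho_2)\big)\px\rho_1+g_2'(\rho_2)\px\rho,
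\]
and $g_2'(\rho_2)=g_1'(1-\rho_2)$ by \eqref{eq:glue}. Hence
\[
|v\px\Gamma|\le C(1-\rho)_+|v|\,|\px\rho_1|+CP_n'(\rho)|\px\rho|^2.
\]
By \eqref{eq:boltz} and \eqref{eq:H1}, the integral of the right hand side is at most $C(\delta_n/\e_n)^{1/2}+C$.
\end{proof}

\section{Reduction of the Young measure and passage to the limit}\label{sec:red}

We prove the following conditional form of Theorem \ref{thm:conv}.

\begin{theorem}\label{thm:cond}
Let Assumptions \ref{as:data}, \ref{as:S} and \ref{as:P} hold, and take the subsequence of Section \ref{sec:scheme}. Suppose that for every $f\in\cE$ the sequence $\pt\eta^n+\px F^n$ is tame in an open set containing $\{w\ne0\}\cap Q$. Then the conclusions of Theorem \ref{thm:conv} hold.
\end{theorem}

\subsection{The commutation relations}

For a probability measure $\nu$ on $\Delta$, we write $\av{\cdot}$ for the integral with respect to $\nu$. Inside the brackets, $f_i$ stands for $f_i(s_i)$. We put
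\[
m_1:=\av{s_1},\qquad m_2:=\av{s_2},\qquad m_{12}:=\av{s_1s_2}.
\]
Passing to a further subsequence, let $(\nu_{t,x})$ be the Young measure of $\sigma^n$. Since $R^n\to R$ strongly, we have $\rho_i=Rm_i$.

\begin{lemma}\label{lem:comm}
At a.e. point of $\{w\neq0\}$, the measure $\nu=\nu_{t,x}$ satisfies, for all $f,\tf\in\cE$,
\begin{align}
m_{12}\av{f_2\tf_1-f_1\tf_2}&=\av{s_1f_2}\av{s_2\tf_1}-\av{s_2f_1}\av{s_1\tf_2},\label{eq:P}\\
m_{12}\av{f_1+f_2}&=m_1\av{s_2f_1}+m_2\av{s_1f_2}.\label{eq:N}
\end{align}
Moreover,
\begin{equation}\label{eq:lin}
wR^2(m_{12}-m_1m_2)=\rho_1V_2-\rho_2V_1\quad\text{a.e. in }Q.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\eta,F)$ and $(\tilde\eta,\widetilde F)$ be associated with $f$ and $\tf$. These sequences are bounded in $L^2(Q)$. The pressure gradient cancels in their determinant:
\[
\eta\widetilde F-\tilde\eta F=w(\eta_2\tilde\eta_1-\eta_1\tilde\eta_2).
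\]
In particular the determinant is uniformly bounded, and Lemma \ref{lem:divcurl} applies. Put $N(f):=\av{f_1+f_2}$ and $B(f,\tf):=\av{f_2\tf_1-f_1\tf_2}$. Let $\Phi(f)$ and $\Phi(\tf)$ be weak limits of $F^n$ and $\widetilde F^n$. Then, a.e. on the open set of Theorem \ref{thm:cond},
\begin{equation}\label{eq:tartar}
wR^2B(f,\tf)=R\big(N(f)\Phi(\tf)-N(\tf)\Phi(f)\big).
\end{equation}
For $f=e^2$ and $\tf=e^1$ this holds a.e. in $Q$, because $\e_n\px^2\rho_i^n$ is tame in $Q$. As $\Phi(e^i)=\rho_iu_i-V_i$, we obtain \eqref{eq:lin}.

Where $w\ne0$, \eqref{eq:tartar} says that $B(f,\tf)$ is the determinant of the planar vectors $(N,\Phi/(wR))$ attached to $f$ and $\tf$. We apply this to the four pairs $f,\tf,e^1,e^2$, along a common subsequence. Determinants of planar vectors satisfy
\begin{gather*}
B(f,\tf)B(e^2,e^1)-B(f,e^2)B(\tf,e^1)+B(f,e^1)B(\tf,e^2)=0,\\
N(f)B(e^1,e^2)+N(e^1)B(e^2,f)+N(e^2)B(f,e^1)=0.
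\end{gather*}
We have $B(e^2,e^1)=m_{12}$, $B(f,e^1)=\av{s_1f_2}$ and $B(e^2,f)=\av{s_2f_1}$, so these identities are \eqref{eq:P} and \eqref{eq:N}. They involve only $\nu$ and are stable under uniform convergence. Since $\cE$ is separable in the uniform norm, the exceptional set can be chosen independently of $f$ and $\tf$.
\end{proof}

\subsection{Solving the commutation relations}

\begin{proposition}\label{prop:red}
Let $\nu$ be a probability measure on $\Delta$ which satisfies \eqref{eq:P} and \eqref{eq:N} for all $f,\tf\in\cE$. Then $\nu$ is a product measure, supported in $[0,\theta]\times[0,1-\theta]$ for some $\theta\in[0,1]$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} For $k\in(0,1)$ consider the pair of Kruzhkov type
\[
f^k_1(s):=\Big(\frac sk-1\Big)_+,\qquad f_2^k(s):=1+\Big(\frac s{1-k}-1\Big)_+.
\]
If $\chi\in C_c^\infty((0,1))$, the pair $\int\chi(k)f^k\dd k$ is smooth, with $g_1(s)=\int_0^s\chi$ and $g_2(s)=-\int_0^{1-s}\chi$. It therefore belongs to $\cE$. So each $f^k$ is a uniform limit of elements of $\cE$, and may be used in \eqref{eq:P} and \eqref{eq:N}. By linearity and dominated convergence, so may the right derivative of $f^k$ with respect to $k$, which is
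\[
\dot f^k=\Big(-\frac{s}{k^2}\mathbf 1_{\{s>k\}},\ \frac{s}{(1-k)^2}\mathbf 1_{\{s\ge1-k\}}\Big).
\]
Since $f_1^k\ge0$ and $f_2^k\ge1$, \eqref{eq:N} gives $m_{12}\av{f^k_1+f^k_2}\ge m_1m_2$. If $m_{12}=0$, then $m_1m_2=0$. In that case $\nu$ lives on a coordinate axis, and the conclusion holds with $\theta\in\{0,1\}$. From now on $m_{12}>0$.

\medskip

\textbf{Step 2.} Let $\lambda:=s_1s_2\,\nu/m_{12}$. We show that for some $\theta\in(0,1)$ this probability measure is supported in $[0,\theta]\times[0,1-\theta]$. We use the coordinates $a:=s_1$ and $b:=1-s_2$, so that $a\le b$ on $\Delta$, and we set
\[
X(k):=\lambda(a>k),\qquad Y(k):=\lambda(b\le k),\qquad\omega(k):=\frac{k^2}{(1-k)^2}.
\]
Take $f=\dot f^k$ and $\tf=\dot f^l$ in \eqref{eq:P}, with $k<l$. The set $\{b\le k,\ a>l\}$ is empty, so we obtain
\[
\lambda(a>k,\ b\le l)=X(k)Y(l)-(\omega Y)(k)\,\frac X\omega(l).
\]
For $k<k'<l<l'$ it follows that
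\begin{align*}
0\le\lambda(k<a\le k',\ l<b\le l')&=\big[X(k)-X(k')\big]\big[Y(l')-Y(l)\big]\\
&\quad-\big[(\omega Y)(k')-(\omega Y)(k)\big]\Big[\frac X\omega(l)-\frac X\omega(l')\Big].
\end{align*}
The functions $X$ and $Y$ are monotone, hence differentiable at a.e. $r\in(0,1)$. At such a point take $(k,k',l,l')=(r-2h,r-h,r+h,r+2h)$, divide by $h^2$ and let $h\downarrow0$. Put $\beta:=\omega'(r)/\omega(r)>0$. Since $X'\le0\le Y'$, we find
\[
0\le-X'Y'-(Y'+\beta Y)(-X'+\beta X)=-\beta(XY'-X'Y)-\beta^2XY\le-\beta^2XY.
\]
Hence $XY=0$ a.e. in $(0,1)$. Let $\theta:=\inf\{k\in[0,1]:X(k)=0\}$. Then $Y=0$ on $(0,\theta)$, and so $a\le\theta\le b$ holds $\lambda$-a.e. Since $a>0$ and $b<1$ $\lambda$-a.e., we have $0<\theta<1$.

\medskip

\textbf{Step 3.} The measure $\lambda$ does not see the coordinate axes, so we must check that $\nu$ is supported in the same rectangle. Take $f=f^\theta$ and $\tf=f^l$ in \eqref{eq:P}, with $l\in(\theta,1)$. The functions $f_1$ and $\tf_1$ vanish unless $s_1>\theta$. By Step 2, $\nu$-a.e. on $\{s_1>\theta\}$ we have $s_2=0$, and hence $f_2=\tf_2=1$. So the right hand side of \eqref{eq:P} vanishes, and $\av{f_1^\theta}=\av{f_1^l}$. Letting $l\uparrow1$ gives $\av{f_1^\theta}=0$, that is, $s_1\le\theta$ $\nu$-a.e. The space $\cE$ and the relations \eqref{eq:P}-\eqref{eq:N} are invariant under the exchange of the two indices. The same argument therefore gives $s_2\le1-\theta$ $\nu$-a.e.

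\medskip

\textbf{Step 4.} On the rectangle we have $f^\theta=(0,1)$, so \eqref{eq:N} gives $m_{12}=m_1m_2$. Let $k<\theta<l$. On the rectangle, $f^k=(f_1^k,1)$ and $f^l=(0,f_2^l)$. Now \eqref{eq:N} gives
\[
\av{s_2f_1^k}=m_2\av{f_1^k},\qquad\av{s_1f_2^l}=m_1\av{f_2^l}.
\]
Inserting these in \eqref{eq:P}, we get $\av{f_1^kf_2^l}=\av{f_1^k}\av{f_2^l}$. Together with the constants, the functions $f_1^k$ and $f_2^l$ span dense subspaces of $C([0,\theta])$ and $C([0,1-\theta])$, respectively. Thus $\nu$ is a product measure.
\end{proof}

\subsection{The fluxes and the pressure gradient}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
\textbf{Step 1.} By Lemma \ref{lem:comm} and Proposition \ref{prop:red}, $m_{12}=m_1m_2$ a.e. on $\{w\ne0\}$. So the left hand side of \eqref{eq:lin} vanishes a.e. in $Q$. Together with Proposition \ref{prop:p}, this yields
\[
\rho V_i=\rho_i(V_1+V_2)=\rho\rho_iv.
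\]
On $\{\rho=0\}$ the densities $\rho_i^n$ tend to zero strongly in $L^2$, so $V_i=0$ there. Thus $V_i=\rho_iv$ a.e. in $Q$, and by \eqref{eq:limit} the limit is a weak solution.

Where $\rho<1$ we have $R=1$, and (3) follows from Proposition \ref{prop:red}. Where $\rho\ge1$ we have $m_1+m_2=1$. If also $w\ne0$, then $\nu$ must be the Dirac mass at the corner $(\theta,1-\theta)$, which proves (2).

\medskip

\textbf{Step 2.} We prove (1) by comparing energies, as in \cite{Jac,Skr}. Let $J:=M-\rho v$ and $E(t):=\int_\Om S(\rho(t))$. Since $S(\rho)\le p\rho$, we have $E\in L^1(0,T)$. Extend $\rho$ by $\rho(T)$ and $J$ by $0$ for $t>T$. As $p\in\partial S(\rho)$ and $\pt\rho+\px J=0$, for a.e. $t\in(0,T)$ and all $h>0$ we have
\[
E(t+h)-E(t)\ge\int_\Om p(t)\big(\rho(t+h)-\rho(t)\big)=\int_\Om v(t)\int_t^{t+h}J(\tau)\dd\tau.
\]
We integrate over $(0,T)$, use $E\ge0$, divide by $h$ and let $h\downarrow0$. This gives
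\begin{equation}\label{eq:chain}
E(T)\ge\iint_Q(M-\rho v)v.
\end{equation}
For $L>0$, the functions $\int_0^s\min\{P_n,L\}\le S_n(s)$ converge uniformly on $[0,\Lambda]$ to the convex function $\int_0^s\min\{S',L\}$. By weak lower semicontinuity, and then by monotone convergence as $L\to+\infty$,
\[
E(T)\le\liminf_n\int_\Om S_n(\rho^n(T)).
\]
Step 1 shows that $\iint M^nv^n\to\iint Mv$. Hence \eqref{eq:energy} and \eqref{eq:chain} give $\limsup_n\iint\rho^n|v^n|^2\le\iint\rho v^2$. Since $R^n-\rho^n=(1-\rho^n)_+$, it follows from \eqref{eq:H1} that
\[
\limsup_n\iint R^n|v^n|^2\le\iint Rv^2.
\]
So $\sqrt{R^n}v^n\to\sqrt Rv$ strongly in $L^2(Q)$. As $1\le R^n\le\Lambda$ and $R^n\to R$ strongly, (1) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv} under {\rm(a)}, and of Theorem \ref{thm:exi}]
The first statement follows from Proposition \ref{prop:tame} and Theorem \ref{thm:cond}. For the second, let $\psi(s):=S'(s)-\kappa(s-1)_+$, extended by zero for $s<0$. This function is nondecreasing and vanishes for $s<1$. Set
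\[
P_n(s):=\kappa(s-1)_++n\int_{s-1/n}^s\min\{\psi(r),n\}\dd r,\qquad\e_n:=\frac1n,\qquad\rho_{i,0}^n:=\rho_{i,0}.
\]
Assumption \ref{as:P} holds with $\delta_n=0$, and Proposition \ref{prop:visc} provides the approximate solutions.
\end{proof}

\section{Stiff pressure laws with arbitrarily small viscosity}\label{sec:stiff}

Throughout this section we assume condition (b). The set $O:=\{w\neq0\}\cap Q$ is then open and independent of $n$. We prove the following replacement for Proposition \ref{prop:tame}.

\begin{proposition}\label{prop:tame2}
Under condition {\rm(b)}, the sequence $\pt\eta^n+\px F^n$ is tame in $O$ for every $f\in\cE$.
\end{proposition}

We may suppose that $\rho^n\not\equiv0$. For fixed $n$, the solution is smooth and $\rho>0$ in $(0,T]\times\T$, by the linear parabolic theory of \cite{LSU,Lie}. Indeed, $\rho$ solves a uniformly parabolic equation in divergence form with bounded coefficients and bounded drift $M/\rho$. It is therefore H\"older continuous and positive for $t>0$. The leading coefficient is then H\"older continuous, so $\px\rho\in L^q_{\rm loc}$ for all finite $q$. The equations \eqref{eq:visc} now show that the $\rho_i$ are H\"older continuous. Schauder estimates, applied alternately to $\rho$ and to the $\rho_i$, give smoothness.

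We use subscripts for derivatives, and we set
\[
c:=\frac{\rho_1}\rho,\qquad A:=P_n'(\rho)+\frac\e\rho,\qquad V:=A\rho_x=v+\e\frac{\rho_x}\rho,\qquad J:=M-\rho V.
\]
Then $\rho_t=-J_x$. The total fluxes of the two species in \eqref{eq:visc} are $\rho_1(u_1-V)-\e\rho c_x$ and $\rho_2(u_2-V)+\e\rho c_x$. By Lemma \ref{lem:est},
\begin{equation}\label{eq:G}
G(t):=\int_\T\big(1+A\rho_x^2+\e\rho c_x^2+\rho V^2\big)\quad\text{satisfies}\quad\int_0^TG\dd t\le C.
\end{equation}

The next lemma controls $J_x$. For a fixed power law, estimates on the total flux were obtained in \cite{Par} from the parabolic equation which it satisfies. We need a bound that is uniform in the pressure law.

\begin{lemma}\label{lem:second}
Let $D(t):=\int_\T A(\rho_t^2+V^2\rho_x^2)$. For every $\tau\in(0,T)$ we have $\int_\tau^TD\dd t\le C_\tau$, with $C_\tau$ independent of $n$.
\end{lemma}

\begin{proof}
Let $H(t):=\int_\T(\frac12\rho V^2-MV)$, so that $-C\le H\le CG$. With $q:=P_n(\rho)+\e\log\rho$ we have $q_x=V$ and $\int A\rho_t^2=\int q_t\rho_t=\int JV_t$. Hence
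\[
H'+\int A\rho_t^2=\int\Big(\frac12\rho_tV^2-M_tV\Big).
\]
Put $M_2:=u_1^2\rho_1+u_2^2\rho_2$. Testing the $i$-th equation with $u_iV$ gives
\[
\int M_tV=\int\big(M_2-MV-\e\rho wc_x\big)V_x+O(G).
\]
Since $M=J+\rho V$, we also have $\int MVV_x=\int(\frac12\rho_tV^2-\frac13\rho_xV^3)$. Using $V=A\rho_x$, we arrive at
\begin{equation}\label{eq:second}
H'+\int A\Big(\rho_t^2-\rho_t\,V\rho_x+\frac13V^2\rho_x^2\Big)=-\int M_2V_x+\e\int\rho wc_xV_x+O(G).
\end{equation}
The quadratic form $y^2-yz+\frac13z^2$ is at least $\frac1{20}(y^2+z^2)$. So the integral on the left is at least $D/20$.

For the first term on the right, we write $M_2=(u_1+u_2)(J+\rho V)-u_1u_2\rho$ and integrate by parts. This gives $|\int M_2V_x|\le C\int Z$, where
\begin{equation}\label{eq:Z}
Z:=|V|\big(|\rho_t|+|\rho_x|+|V\rho_x|\big)+\rho(1+V^2).
\end{equation}
As $|V|=\sqrt A\cdot\sqrt A|\rho_x|$, the Cauchy--Schwarz inequality shows that
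\begin{equation}\label{eq:Zbound}
\int_\T Z\le C\big(G+\sqrt{GD}\big).
\end{equation}
For the second term, we use $\rho V_x=M_x+\rho_t-V\rho_x$ and $|M_x|\le C(\rho|c_x|+|\rho_x|+\rho)$. Since $\e\le\sqrt{\e\rho}\sqrt A$, we get
\[
\e\int\rho|c_xV_x|\le C\big(G+\sqrt{GD}\big).
\]
Thus \eqref{eq:second} implies $H'+D/40\le CG$. By \eqref{eq:G}, there is $\tau'\in(0,\tau)$ with $H(\tau')\le C/\tau$. Integrating over $(\tau',T)$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tame2}]
By Lemma \ref{lem:balance}, it suffices to show that $\Gamma v_x$ is tame in $O$. We regard $\Gamma$ as a Lipschitz function of $(\rho,c)$. It equals $g_1(\rho c)+g_2(\rho(1-c))$ for $\rho\le1$ and $c\in[0,1]$, and it vanishes for $\rho\ge1$. We extend it to all $c\in\R$ by projecting $c$ onto $[0,1]$. Write
\[
\Gamma=\Gamma^0+\Gamma^1,\qquad\Gamma^0(\rho):=\Gamma(\rho,0).
\]
From $g_i'(s)=sf_i''(s)$ and \eqref{eq:Gamma} we obtain
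\[
|\Gamma^0|\le C(1-\rho)_+,\qquad|\Gamma^1|\le C\rho(1-\rho)_+,\qquad|\partial_\rho\Gamma^1|\le C\rho,\qquad|\partial_c\Gamma^1|\le C\rho^2.
\]
We treat separately the three terms of
\[
\Gamma v_x=\Gamma^0v_x-\e\Gamma^1\Big(\frac{\rho_x}\rho\Big)_x+\Gamma^1V_x.
\]

The first is tame, because $\Gamma^0v\to0$ in $L^2(Q)$ and $|v\,\px\Gamma^0|\le CP_n'(\rho)\rho_x^2$. The second is tame as well. Indeed, $\e|\Gamma^1\rho_x|/\rho\le C\e|\rho_x|\to0$ in $L^2(Q)$, while $\e|\rho_x\,\px\Gamma^1|/\rho\le C\e|\rho_x|(|\rho_x|+\rho|c_x|)$ is bounded in $L^1(Q)$.

For the third term we work in a neighbourhood of a compact subset of $O$, where $|w|$ is bounded from below. Since $J/\rho=u_2+wc-V$, we have
\[
c=z+\frac Vw,\qquad\text{where}\qquad z:=\frac1w\Big(\frac J\rho-u_2\Big).
\]
From $J_x=-\rho_t$ and $|J|\le C\rho(1+|V|)$ we deduce that
\[
\rho^2|z_x|\le C\big(|\rho_t|+(1+|V|)(|\rho_x|+\rho)\big).
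\]
Now define
\[
r:=\int_0^V\Gamma^1\Big(\rho,\,z+\frac sw\Big)\dd s.
\]
Then $|r|\le C\rho(1-\rho)_+|V|\le C((1-\rho)_+|v|+\e|\rho_x|)$, which tends to zero in $L^2$. By the Lipschitz bounds on $\Gamma^1$,
\[
|r_x-\Gamma^1(\rho,c)V_x|\le C|V|\big(\rho|\rho_x|+\rho^2|z_x|+\rho^2|V|\big)\le CZ\quad\text{a.e.},
\]
with $Z$ as in \eqref{eq:Z}. By \eqref{eq:Zbound}, \eqref{eq:G} and Lemma \ref{lem:second}, $Z$ is bounded in $L^1((\tau,T)\times\T)$ for every $\tau>0$. Hence $\Gamma^1V_x$ is tame in $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv} under {\rm(b)}, and of Corollary \ref{cor:HS}]
The first statement follows from Proposition \ref{prop:tame2} and Theorem \ref{thm:cond}.

For the corollary, the bounds of Lemma \ref{lem:est} are uniform in $\gamma\ge1$ and $\e\in(0,1]$. So all the triples involved lie in a fixed bounded subset of $L^\infty(Q)^2\times L^2(0,T;H^1)$, on which the weak-$\star$ topology is metrizable. For each $n$, choose $\e_n\le1/n$ and a viscous solution $(\rho_1^n,\rho_2^n,p^n)$ with exponent $\gamma_n$, within distance $1/n$ of $(\rho_1^{\gamma_n},\rho_2^{\gamma_n},p^{\gamma_n})$. By weak lower semicontinuity, we can also require that
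\[
\|\px p^{\gamma_n}\|_{L^2(Q)}\le\|\px p^n\|_{L^2(Q)}+\frac1n.
\]
Theorem \ref{thm:conv} applies to the viscous solutions. Along the resulting subsequence, the two sequences have the same weak limit. Moreover $\limsup_n\|\px p^{\gamma_n}\|_{L^2}\le\|\px p\|_{L^2}$, which gives the strong convergence.
\end{proof}

\section{Discussions}\label{sec:disc}

\subsection{Microscopic jams -- an example}\label{sec:blocks}

The set of weak solutions of \eqref{eq:main}-\eqref{eq:hard} is not weakly closed. Let $\Om=(0,1)$, $u_1=1$, $u_2=-1$ and $\ell=1/(4n)$. For $x_j:=(4j+2)\ell$, $j=0,\dots,n-1$, put
\[
\rho_1=\sum_j\mathbf 1_{(x_j-\ell,x_j)},\qquad\rho_2=\sum_j\mathbf 1_{(x_j,x_j+\ell)},\qquad p=\sum_j(\ell-|x-x_j|)_+.
\]
Both fluxes vanish, so this is a stationary weak solution, in which the populations block each other. As $n\to+\infty$, it converges weakly to $\rho_1=\rho_2=1/4$, $p=0$. The fluxes of this limit are $\pm1/4$, which violates the boundary condition. By contrast, Theorem \ref{thm:conv} applies to the viscous solutions which start from the same oscillating data.

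\subsection{Persistent oscillations in the free region -- an example}\label{sec:osc}

Let $\Om=\T$, $u_1=1$, $u_2=-1$, $P_n(s)=n(s-1)_+$ and $\e_n=n^{-3}$. Take measurable functions $a_1:\T\to[0,\theta]$ and $a_2:\T\to[0,1-\theta]$, and let $a_i(\tau,\cdot)$ be their evolutions under the heat equation. Then
\[
\rho_1^n=a_1\big(t/n,\,n(x-t)\big),\qquad\rho_2^n=a_2\big(t/n,\,n(x+t)\big)
\]
solve \eqref{eq:visc} with $p^n=0$. Their Young measure is the product of the distributions of $a_1$ and $a_2$. So item (3) of Theorem \ref{thm:conv} cannot be improved, and the total density is in general not compact.

\subsection{Limits of the method}

Our results concern two populations in one space dimension. The div-curl lemma is applied to pairs of conservation laws in the $(t,x)$ plane, and the gluing condition \eqref{eq:glue} leaves an arbitrary function free only for two species. We do not prove uniqueness of the limit, nor convergence of the minimizing movement scheme of \cite{KM}.

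\appendix

\section{Compactness toolbox}

We use the Aubin--Lions lemma in the following two forms \cite{Sim}. Bounded subsets of $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$ are relatively compact in $L^2(Q)$. Bounded subsets of $L^\infty(0,T;L^2)\cap H^1(0,T;H^{-1})$ are relatively compact in $C([0,T];H^{-1})$.

A sequence of measurable maps $\sigma^n:Q\to\Delta$ has a subsequence with a Young measure \cite{Tar}. This is a measurable family of probability measures $\nu_{t,x}$ on $\Delta$ such that $g(\sigma^n)\to\int g\dd\nu_{t,x}$ weakly-$\star$ for all $g\in C(\Delta)$. The sequence converges strongly in $L^2$ on the set where $\nu_{t,x}$ is a Dirac mass.

Our fluxes are bounded only in $L^2$, so we need the version of the div-curl lemma due to Conti, Dolzmann and M\"uller. Here $W^{-1,1}$ is the dual of $W_0^{1,\infty}$.

\begin{theorem}[\cite{CDM}]\label{thm:CDM}
Let $\mathcal U\subset\R^2$ be a bounded Lipschitz domain, and let $X_n\weakly X$ and $Y_n\weakly Y$ in $L^2(\mathcal U;\R^2)$. Suppose that $X_n\cdot Y_n$ is equi-integrable, and that ${\rm div}\,X_n\to{\rm div}\,X$ and ${\rm curl}\,Y_n\to{\rm curl}\,Y$ in $W^{-1,1}(\mathcal U)$. Then $X_n\cdot Y_n\to X\cdot Y$ in the sense of distributions.
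\end{theorem}

\begin{lemma}\label{lem:divcurl}
Let $(\eta^n,F^n)\weakly(\eta,F)$ and $(\tilde\eta^n,\widetilde F^n)\weakly(\tilde\eta,\widetilde F)$ in $L^2(Q)$. Suppose that $\pt\eta^n+\px F^n$ and $\pt\tilde\eta^n+\px\widetilde F^n$ are tame in an open set $O$, and that $\eta^n\widetilde F^n-\tilde\eta^nF^n$ is bounded in $L^\infty(Q)$. Then this sequence converges weakly-$\star$ in $L^\infty(O)$ to $\eta\widetilde F-\tilde\eta F$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be a small disc whose closure lies in $O$. The embedding $W_0^{1,\infty}(\mathcal U)\subset C(\overline{\mathcal U})$ is compact, so bounded sets of measures are relatively compact in $W^{-1,1}(\mathcal U)$. Hence tame sequences are relatively compact in this space. We apply Theorem \ref{thm:CDM} to $X_n=(\eta^n,F^n)$ and $Y_n=(\widetilde F^n,-\tilde\eta^n)$.
\end{proof}

\end{document}
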